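# Explosive condensation in a totally asymmetric mass transport model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mass transport model of Waclaw and Evans on a ring of $L$ sites, whose jump rates grow like a power $\gamma>2$ of the occupations of both the departure and the target site. They predicted that a condensate forms in a time of order $(\log L)^{1-\gamma}$, and hence instantaneously in the thermodynamic limit. We prove this for Poisson initial data of sufficiently high density, and more generally when an explicit mean gain per site is positive. With high probability, the first time at which one site holds a positive fraction of the particles has exactly the predicted order. The proof compares the two neighbours of a large cluster with a birth chain and a death chain, both run on a clock supplied by the cluster. The subsequent relaxation to equilibrium is not treated.

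*Keywords.* Explosive condensation, misanthrope process, instantaneous gelation.

*MSC classification.* Primary: 60K35. Secondary: 82C22, 82C26.

## 1 Introduction

The mass transport model of Waclaw and Evans [WE12] is the conservative particle system on $\mathbb Z/L\mathbb Z$ with generator

$$
\mathfrak L_Lf(\eta)=\sum_x a(\eta_x)\,b(\eta_{x+1})\,\big[f(\eta^{x,x+1})-f(\eta)\big],\tag{1.1}
$$

where $\eta^{x,x+1}$ results from moving one particle from $x$ to $x+1$, and

$$
a(n)=(v+n)^\gamma-v^\gamma,\qquad b(n)=(v+n)^\gamma,\qquad v>0 .
$$

For $\gamma=1$ this is the totally asymmetric inclusion process. We take $\gamma>2$. The stationary weights then decay like $n^{-\gamma}$. Above a finite critical density $\rho_c$, the excess mass of a stationary configuration sits on a single site [AL09, EW14].

The dynamics of this condensation is unusual. A cluster of $m$ particles moves by pouring itself into the next site, at a speed of order $m^\gamma$. If it gains mass along the way, it accelerates and crosses the whole system in a bounded time. *Does a condensate form from homogeneous initial data? How long does it take?*

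Waclaw and Evans predicted a time of order $(\log L)^{1-\gamma}$ and called the phenomenon *explosive condensation*. Their argument assumes a constant mean gain per collision, treats clusters as independent, and takes the smallest of their growth times. It is supported by simulations. See [EW14] for further discussion and [CCG15] for heuristics on symmetric variants.

The mean-field counterpart is instantaneous gelation. It has been established for coagulation equations [vD87, CdC92] and for Marcus–Lushnikov processes [Je99, Re13]. For lattice systems, rigorous work on condensate dynamics concerns mainly zero-range and inclusion processes, whose rates grow at most linearly in each occupation; see [AGL17, BCL26, KL26]. To our knowledge, explosive condensation has not been proved for (1.1), at any density or with any rate.

Our starting point is Gabriel's proof of instantaneous condensation for mean-field inclusion processes with a slow phase [Ga25]. There, the occupation of one site is bounded by an autonomous chain whose clock is driven by the mass in the fast phase. An a priori estimate keeps that mass from running out. The comparison is one-sided and needs no attractiveness.

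We apply this idea with a single travelling cluster as the fast phase. The cluster supplies the same clock to the site ahead of it and to the site behind it. On that clock, the former is a pure birth chain, and the cluster's remainder on the latter is bounded by a pure death chain. The race between the two chains bounds the mass lost in one step, whatever happens further back.

Theorem 2.2 below states that, when the resulting mean gain is positive, a macroscopic cluster first appears at a time of order $(\log L)^{1-\gamma}$.

## 2 Setup and main result

Put $\theta=v^\gamma$, so that $b=a+\theta$. The function $a$ is convex, $a(0)=0$, and $a(n)\ge n^\gamma$.

**Assumption 1.** The initial occupations are independent with common law $\mu$. For some $c,C>0$ and all $n\ge0$,
$$c\,e^{-Cn^{3/2}}\le\mu(n)\le Ce^{-cn}.$$

All Poisson and geometric laws satisfy this assumption.

### 2.1 The gain per site

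Let $E_j,E_j'$ be independent exponential variables of mean one, and set

$$
U_k=\sum_{j\ge k}\frac{E_j}{a(j)},\qquad V_n=\sum_{j\ge n}\frac{E_j'}{b(j)},\qquad D(t)=\#\{k\ge1:U_k>t\}.
$$

Thus $D$ is the death chain with rates $a$ coming down from infinity, and $V_n$ is the explosion time of the birth chain with rates $b$ started at $n$. Define

$$
\psi(n)=n-\mathbf E D(V_n),\qquad G=G(\mu)=\sum_n\mu(n)\psi(n).
$$

A large cluster that enters a site with $n$ particles collects them, and leaves about $D(V_n)$ particles behind. So $G$ is its mean gain per site.

**Proposition 2.1.** *The function $\psi$ is bounded, and $\psi(n)\to\frac{\gamma-1}{2\gamma-1}$ as $n\to\infty$.*

### 2.2 The time of condensation

Let $T_L(m)=\inf\{t\ge0:\max_x\eta_x(t)\ge m\}$.

**Theorem 2.2.** *Let $\gamma>2$ and $v>0$. Suppose that Assumption 1 holds and that $G>0$. There are $c,C,q>0$ such that, for every $g\in(0,G)$, with probability tending to one as $L\to\infty$,*

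$$
c(\log L)^{1-\gamma}\le T_L(gL)\le C(\log L)^{1-\gamma},\tag{2.1}
$$

$$
T_L(gL)-T_L\big((\log L)^q\big)\le(\log L)^{-4\gamma}.\tag{2.2}
$$

*Moreover, for every $t>0$, the number of jumps across a given bond during $[0,t]$ tends to infinity in probability.*

By (2.2), the growth from polylogarithmic to macroscopic size takes a negligible part of the waiting time.

**Example 1.** Let $\mu$ be Poisson with mean $\rho$. By Proposition 2.1, $G\to\frac{\gamma-1}{2\gamma-1}>0$ as $\rho\to\infty$. Hence the theorem applies for all $\gamma>2$, all $v>0$ and all $\rho>\rho_0(v,\gamma)$.

The theorem falls short of the full picture in [WE12] in two respects.

- We do not show that $G>0$ for every Poisson law with $\rho>\rho_c$. For general $\mu$ this implication is false, since $\psi$ is bounded and $\psi(0)<0$.
- We follow the cluster only during its first lap around the ring. We do not prove that it persists and collects the whole excess mass $(\rho-\rho_c)L$. For that later time we obtain only the lower bound in (2.1).

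### Overview of the article

Section 3 treats the two chains and proves Proposition 2.1. Section 4 deduces Theorem 2.2 from four intermediate results. These concern the growth of a large cluster (Section 5), a priori estimates (Section 6), and the time at which the first large cluster appears (Section 7).

### Notation

Constants $c,C>0$ may change from line to line and do not depend on $L$. All statements are for sufficiently large $L$. We fix $\alpha=\min\{\gamma-2,1\}/(4\gamma)$.

## 3 The birth and death chains

Let $V_{n,N}=V_n-V_N$ be the time that the birth chain needs to go from $n$ to $N$, and let $V_{n,\infty}=V_n$.

**Lemma 3.1.** *For each $p\ge1$ there is $C_p$ such that, for $2n+C_p\le N\le\infty$,*

$$
\mathbf E D(V_{n,N})^p\le C_p(n+1)^p.\tag{3.1}
$$

*For $N\ge 2n+C_\gamma$,*

$$
0\le\mathbf ED(V_{n,N})-\mathbf ED(V_n)\le C(n+1)^\gamma N^{1-\gamma}.\tag{3.2}
$$

*Proof.* Start the death chain from a finite value and let $u(t)$ be its $p$-th moment. Since $k^p-(k-1)^p\ge k^{p-1}$, Jensen's inequality gives $u'\le-u^{1+(\gamma-1)/p}$. Letting the starting value diverge, we get $\mathbf ED(t)^p\le C_pt^{-p/(\gamma-1)}$.

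Next, $V_{n,N}\ge\Gamma_r/b(n+r)$ for $r\le N-n$, where $\Gamma_r$ is a sum of $r$ independent standard exponentials. Take $r=n+r_0$, with an integer $r_0\ge p+1$. Then $\mathbf E\Gamma_r^{-p/(\gamma-1)}\le C_pr^{-p/(\gamma-1)}$, and (3.1) follows.

After time $V_{n,N}$, deaths occur at rate at most $a(D(V_{n,N}))$. The remaining time $V_N$ is independent of $D$ and $V_{n,N}$, and has mean at most $CN^{1-\gamma}$. Together with (3.1), this gives (3.2). ∎

*Proof of Proposition 2.1.* Each $\psi(n)$ is finite by (3.1), so it suffices to find the limit. Put $\Delta=D(V_n)-n$. Then $\{\Delta\ge j\}=\{U_{n+j}>V_n\}$.

For $|j|\le n/2$, the variable $U_{n+j}-V_n$ is a signed sum of independent exponentials with means $O(n^{-\gamma})$. Its variance is $O(n^{1-2\gamma})$. Up to an error $O(n^{1-2\gamma})$, its mean is comparable to $-jn^{-\gamma}$. Bernstein's inequality gives

$$
\mathbf P(|\Delta|\ge j)\le Ce^{-cj^2/n},\qquad 0\le j\le n/2 .
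$$

For $j=O(\sqrt n)$, the mean is $-(j+o(\sqrt n))n^{-\gamma}$ and the variance is asymptotic to $2n^{1-2\gamma}/(2\gamma-1)$. So $\Delta/\sqrt n$ is asymptotically centred Gaussian with variance $2/(2\gamma-1)$. By (3.1) and Cauchy–Schwarz, the event $|\Delta|>n/2$ contributes an exponentially small amount to each moment. Therefore

$$
\mathbf E\Delta^2\sim\frac{2n}{2\gamma-1},\qquad \mathbf E|\Delta|^3=O(n^{3/2}).
$$

Let $Y(k)=\sum_{j>k}1/a(j)$. The process $Y(D(t))-t\wedge U_1$ is a centred martingale, and $\mathbf P(U_1\le V_n)$ is exponentially small. Hence

$$
\mathbf EY(n+\Delta)=\mathbf E[V_n\wedge U_1]=Y(n)+\frac1{a(n)}+O(n^{1-2\gamma}).
$$

On the other hand, for $|\Delta|\le n/2$,

$$
a(n)\big[Y(n)-Y(n+\Delta)\big]=\Delta-\frac{\gamma\Delta^2}{2n}+O\Big(\frac{|\Delta|}n+\frac{|\Delta|^3}{n^2}\Big).
$$

Taking expectations yields $\psi(n)=-\mathbf E\Delta\to1-\frac{\gamma}{2\gamma-1}$. ∎

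## 4 Outline and proof of the main result

### 4.1 Isolating the first large cluster

There are two difficulties. The first large cluster arises from a rare event whose shape we do not know, and other large clusters may follow close behind it. Also, if many clusters started at almost the same time, each would soon meet the trail of the next and leave the initial environment. We handle the first difficulty by a growth estimate that ignores everything behind the cluster. For the second, we use an auxiliary process in which large clusters are stopped.

**Versions.** Give each bond an independent Poisson process of unit intensity on $[0,\infty)^2$. A point $(t,h)$ on $(x,x+1)$ triggers a jump if $h<a(\eta_x(t-))b(\eta_{x+1}(t-))$. Let $(\mathcal F_t)$ be the filtration generated by these clocks and the initial data.

A *version* of the process uses the same data and clocks, but suppresses some jumps by an adapted rule. For instance, the process *on a segment* suppresses the two bonds that join the segment to its complement. It depends only on the data and clocks inside the segment.

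**Gates.** A *gate* is an initially empty site. It is *closed* until a particle first enters it, at which time it *opens*. A closed gate $y$ opens at rate at most $\theta a(\eta_{y-1})$. Induction over the jumps gives the following decoupling property.

> **(D)** Suppose that two versions agree on an interval at some time, and use the same rules on its inner bonds. They continue to agree there as long as no particle enters its first site in either version and its last site is a closed gate.

**Capping.** Set

$$
M=\big\lceil(\log L)^{\frac{4\gamma+6}{\gamma-2}}\big\rceil,\quad \ell=\lceil M^\gamma(\log L)^2\rceil,\quad \delta=M^{1-\gamma}\log L,\quad t_1=C_*(\log L)^{1-\gamma},
$$

where $C_*$ will be fixed in Lemma 4.4. In a *capped* version, a closed gate $y$ is *locked* as soon as $\eta_{y-1}\ge M$. All later jumps into $y$ are suppressed, so a locked gate stays closed.

**Tameness.** A version $\xi$ is *$\varepsilon'$-tame on $(y,y+R]$ up to time $t$* if the following hold for every integer $r\in[\sqrt{\log L},R]$.

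- **(T1)** The sum $\sum_{i=1}^r\psi(\xi_{y+i}(0))$ is within $\varepsilon'r$ of $Gr$. The number of gates in $(y,y+r]$ is within $\varepsilon'r$ of $\mu(0)r$.
- **(T2)** At most $\varepsilon'r$ sites of $(y,y+r]$ change their occupation during $[0,t]$.
- **(T3)** All occupations in $(y,y+r]$ are at most $r^{\alpha/2}$ during $[0,t]$.

### 4.2 Proof of Theorem 2.2

The first two ingredients are a priori estimates, proved in Section 6.

**Lemma 4.1 (No early explosion).** *There are $c,C>0$ such that, with $t_0=c(\log L)^{1-\gamma}$, every version satisfies $\max_x\sup_{t\le t_0}\eta_x(t)\le C\log L$ with probability at least $1-L^{-11}$.*

**Lemma 4.2 (Capped versions).** *For every choice of $C_*$, the following hold.*

1. *Given two capped versions and an interval of $\ell$ sites, with probability at least $1-L^{-10}$ the interval contains a gate that is closed in both at time $t_1$.*
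2. *In a capped version, $\mathbf P(\sup_{t\le t_1}\eta_x(t)\ge k)\le Ce^{-ck}+L^{-c}$ for all $x$ and $k$. With probability at least $1-L^{-8}$, all occupations are at most $C\ell$ during $[0,t_1]$.*
3. *In a capped version, a given site changes during $[0,t_1]$ with probability at most $(\log L)^{1-\gamma+o(1)}$.*
4. *For fixed $\varepsilon'>0$, a capped version is $\varepsilon'$-tame on a given interval up to time $t_1$ with probability $1-o(1)$, uniformly in the interval.*

The main ingredient is proved in Section 5.

**Proposition 4.3 (Runaway growth).** *For $0<\varepsilon\le\min\{G,1\}/10$ there are $\varepsilon',c_\varepsilon,C_\varepsilon>0$ with the following property. Let $\eta$ be the process on the ring or on a segment, with no further suppression. Let $F_0$ and $R$ be deterministic, with $(\log L)^{3/4}\le F_0\le\varepsilon R$.*

*Suppose that at a stopping time $s$, an $\mathcal F_s$-measurable gate $y$ is closed and $\eta_{y-1}(s)\ge F_0$. Suppose also that $y-1,\dots,y+R$ are distinct sites of the system. Obtain $\xi$ from $\eta$ by suppressing all jumps into $y$ after time $s$, and put $s'=s+C_\varepsilon F_0^{1-\gamma}$.*

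*Outside an event of conditional probability $o(1)$ given $\mathcal F_s$, uniformly in these choices, the following holds. If $\xi$ is $\varepsilon'$-tame on $(y,y+R]$ up to time $s'$, then in $\eta$, by time $s'$:*

1. *some site has held at least $(G-\varepsilon)(1-2\varepsilon)R$ particles;*
2. *some closed gate has had at least $c_\varepsilon R$ particles on its left neighbour;*
3. *at least $(1-4\varepsilon)R$ bonds have each been crossed at least $c_\varepsilon R$ times.*

Let $\tau_y$ be the time at which $y$ is locked in the capped process on $[y-\ell,y]$, with $\tau_y=\infty$ if this never happens. Put $p(t)=\mathbf P(\tau_y\le t)$, which does not depend on $y$. Lemma 4.1 gives $p(t_0)\le L^{-11}$. The last ingredient is proved in Section 7.

**Lemma 4.4 (Locking times).**

1. *If $C_*$ is large enough, then $Lp(t_1/2)\to\infty$.*
2. *For all $t\ge0$, we have $p(t+\delta)\le(1+C/\log L)\,p(t)+L^{-10}$.*

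*Proof of Theorem 2.2.* The lower bound in (2.1) follows from Lemma 4.1. For the rest, fix $C_*$ as in Lemma 4.4. Fix $\varepsilon$ as in Proposition 4.3, with $(G-\varepsilon)(1-3\varepsilon)>g$.

*Localisation.* Let $\tilde\eta$ be the capped process on the ring. Let $\xi^y$ be the capped process on the complement of $[y-\ell,y]$; it is independent of $\tau_y$. Put $R=L-2\ell-1$. By Lemma 4.2(1) and (D), the following two statements hold for all $y$, with probability at least $1-2L^{-9}$.

- The locking time of $y$ in $\tilde\eta$ equals $\tau_y$ whenever either is at most $t_1$. Here we use a common closed gate in $[y-\ell,y-1]$.
- If $\tau_y\le t_1$, then $\tilde\eta=\xi^y$ on $(y,y+R]$ during $[0,t_1]$. Here $y$ stays empty, and we use a common closed gate among the last $\ell$ sites of the segment of $\xi^y$.

*The first lock is isolated.* Fix $A>1$, and let $t_*$ be the smallest multiple of $\delta$ with $Lp(t_*)\ge A$. By Lemma 4.4,

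$$
t_*+\delta\le t_1,\qquad Lp(t_*+\delta)\le2A,\qquad \sup_{t\le t_*}\mathbf P(t\le\tau_y\le t+\delta)=o(1/L).\tag{4.1}
$$

Call $y\ne y'$ near if their cyclic distance is at most $\ell$. For all other pairs, $\tau_y$ and $\tau_{y'}$ are independent.

Suppose that $y<y'\le y+\ell$ and that both are locked by time $t_1$. On the localisation event, $\xi^y$ then reaches $M$ at the site $y'-1$. Independence and Lemma 4.2(2) give

$$
\sum_{y,y'\text{ near}}\mathbf P(\tau_y,\tau_{y'}\le t_*+\delta)\le 2L\ell\big(p(t_*+\delta)L^{-c}+2L^{-9}\big)=o(1).\tag{4.2}
$$

Thus $N=\#\{y:\tau_y\le t_*\}$ has mean at least $A$ and variance at most $\mathbf EN+o(1)$. It follows that $\mathbf P(N=0)\le1/A+o(1)$. By (4.1) and (4.2), the expected number of pairs $y\ne y'$ with $\tau_y\le t_*$ and $\tau_y\le\tau_{y'}\le\tau_y+\delta$ is $o(1)$. Finally, independence and Lemma 4.2(4) give

$$
\sum_y\mathbf P\big(\tau_y\le t_*,\ \xi^y\text{ is not }\varepsilon'\text{-tame on }(y,y+R]\text{ up to }t_1\big)\le 2A\cdot o(1).
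$$

Hence, with probability at least $1-1/A-o(1)$, three things hold. The first lock in $\tilde\eta$ occurs at a time $\tau\le t_*$, at some gate $y$. No other gate is locked by time $\tau+\delta$. And $\tilde\eta$ is $\varepsilon'$-tame on $(y,y+R]$ up to time $t_1$.

*Conclusion.* The true process agrees with $\tilde\eta$ up to time $\tau$. Apply Proposition 4.3 with $s=\tau$ and $F_0=M$, so that $s'\le\tau+\delta$. On the event just described, the process $\xi$ of the proposition equals $\tilde\eta$ up to time $\tau+\delta$, and is therefore tame. Outside a further event of probability $o(1)$, we get

$$T_L(gL)\le\tau+\delta\le t_1 .$$

Letting $A\to\infty$ proves (2.1).

Choose $q$ with $(\log L)^q>C\ell$. Lemma 4.2(2) gives $T_L((\log L)^q)\ge\tau$ with high probability. Since $\delta\le(\log L)^{-4\gamma}$, this proves (2.2).

By Proposition 4.3(3) and translation invariance, a given bond is crossed at least $c_\varepsilon R$ times before $t_1$ with probability at least $1-4\varepsilon-o(1)$. As $\varepsilon$ is arbitrarily small and $t_1\to0$, the last assertion follows. ∎

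## 5 Runaway growth

### 5.1 Comparison with a birth and a death chain

We first follow a cluster over a distance comparable to its mass. The configuration outside the sites named below is arbitrary.

**Lemma 5.1.** *There are $c,C_1>0$ such that the following holds for large $F$ and $2\le w\le F/(4+4\|\psi\|_\infty)$. Suppose that initially $\eta_0\ge F$, and that $n_i:=\eta_i\le F^\alpha$ for $1\le i\le w+1$. Suppose that no jump from $0,\dots,w$ is suppressed. Then there is a stopping time $\sigma\le C_1F^{1-\gamma}$ such that, with probability at least $1-F^{-c}$:*

- *$\eta_w(\sigma)\ge F+\sum_{i=1}^w\psi(n_i)-2F^{3/4}$;*
- *no particle has left $w$ by time $\sigma$;*
- *by time $\sigma$, each of the sites $1,\dots,w$ has received at least $F/5$ particles before emitting any.*

*Proof.* Let $J_i(t)$ count the jumps from $i$ to $i+1$, and put $H=\lfloor F/8\rfloor$. For $1\le x\le w$, let $s_x$ be the time at which $J_{x-1}$ reaches $H$, and set

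$$Z_x=\eta_{x-1}(s_x)+\eta_x(s_x).$$

A jump from $i\in\{1,\dots,w\}$ is *premature* if $J_{i-1}<2H$ at that moment. Let $\zeta$ be the first of the following times:

- (a) a premature jump;
- (b) a time $s_x$ with $Z_x<F/2$;
- (c) the time $(C_1-1)F^{1-\gamma}$;
- (d) the time at which $J_{w-1}$ reaches $2H$.

We show that (a)–(c) are unlikely to come first.

*The front of the cluster.* Before $\zeta$, let $x\ge1$ be the smallest index with $J_{x-1}<2H$. No particle has yet left any of the sites $x,\dots,w$. We claim that $\eta_{x-1}\ge H$. There are three cases.

- If $x=1$, then $\eta_0\ge F-2H$.
- If $x\ge2$ and $J_{x-1}\le H$, then $\eta_{x-1}\ge J_{x-2}-J_{x-1}\ge H$.
- Otherwise $s_x$ has passed, and $\eta_{x-1}\ge Z_x-n_x-2H\ge H$.

Call a jump from $x-1$ to $x$ *leading*. Its rate is at least $a(H)b(\eta_x)\ge a(H)b(J_{x-1})$. There are at most $2Hw$ leading jumps. So $\zeta$ is stochastically bounded by a sum of independent exponentials with mean at most $CF^{1-\gamma}$ and variance at most $CF^{1-2\gamma}$. For large $C_1$, alternative (c) has probability at most $C/F$.

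A premature jump from $x$ has rate at most $b(\eta_x)b(F^\alpha)$. This is at most $b(F^\alpha)/a(H)$ times the leading rate. Premature jumps from sites beyond $x$ have total rate at most $w\,b(F^\alpha)^2$. Hence (a) has probability at most

$$
2Hw\,\frac{b(F^\alpha)}{a(H)}+C_1F^{1-\gamma}\,w\,b(F^\alpha)^2\le CF^{2-\gamma+2\gamma\alpha}\le CF^{-(\gamma-2)/2}.
$$

*The loss in one step.* Fix $1\le x<w$ with $s_x<\zeta$. For $t\ge s_x$ put

$$Q(t)=\big(\eta_{x-1}(s_x)+H-J_{x-1}(t)\big)_+ .$$

If particles leave in their order of arrival, $Q$ counts those that were on $x-1$ at time $s_x$ and are still there. Thus $Q\le\eta_{x-1}$, whatever arrives from the left.

Let $\Lambda_x=Q(s_{x+1})$ if $s_{x+1}\le\zeta$, and $\Lambda_x=0$ otherwise. On $\{s_{x+1}\le\zeta\}$, conservation of mass gives

$$
Z_{x+1}\ge Z_x+n_{x+1}-\Lambda_x.\tag{5.1}
$$

Between $s_x$ and $s_{x+1}\wedge\zeta$, the occupation $\eta_{x+1}$ increases at rate $a(\eta_x)\,b(\eta_{x+1})$. The variable $Q$ decreases at rate at least $a(\eta_x)\,a(Q)$. Both rates contain the same clock $a(\eta_x)$.

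To use this, let $\phi\ge0$ be increasing and put $N=n_{x+1}+H$. Define $f(n,k)=\mathbf E\phi(D^k(V_{n,N}))$, where $D^k$ is the death chain started at $k$. Then $f$ is increasing in $k$, $f(N,k)=\phi(k)$, and for $n<N$,

$$
b(n)[f(n+1,k)-f(n,k)]+a(k)[f(n,k-1)-f(n,k)]=0 .
$$

It follows that $f(\eta_{x+1},Q)$, stopped at $s_{x+1}$ and set to zero if $\zeta$ comes strictly earlier, is a supermartingale. Since $D^k$ is stochastically bounded by $D$,

$$
\mathbf E\big[\phi(\Lambda_x)\mathbf 1_{s_{x+1}\le\zeta}\mid\mathcal F_{s_x\wedge\zeta}\big]\le\mathbf E\phi\big(D(V_{n_{x+1},N})\big).
$$

Taking $\phi(k)=k$ and $\phi(k)=k^2$, Lemma 3.1 gives

$$
\mathbf E[\Lambda_x\mid\mathcal F_{s_x\wedge\zeta}]\le n_{x+1}-\psi(n_{x+1})+CF^{1-\gamma+\gamma\alpha},\qquad
\mathbf E[\Lambda_x^2\mid\mathcal F_{s_x\wedge\zeta}]\le CF^{2\alpha}.
$$

The error terms in the first bound sum over $x$ to $O(1)$. Apply Doob's inequality to the conditionally centred sum of the $\Lambda_x$, and use (5.1) together with $Z_1\ge F$. Outside an event of probability $CF^{2\alpha-1/2}$, we obtain

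$$
Z_x\ge F+\sum_{i=1}^x\psi(n_i)-F^{3/4}\ge F/2\qquad\text{whenever }s_x\le\zeta.\tag{5.2}
$$

This rules out (b).

*Collecting the mass on one site.* Suppose that (d) comes first and that (5.2) holds. Continue until $\eta_w\ge F+\sum_{i\le w}\psi(n_i)-2F^{3/4}$. This takes at most $2F$ further jumps into $w$.

Until then, provided that no particle leaves $w$, we have $\eta_{w-1}\ge Z_w-\eta_w\ge F^{3/4}$. Comparing rates as before, a particle leaves $w$ first with probability at most

$$2F\,b(F^\alpha)/a(F^{3/4})\le CF^{(1-\gamma)/2}.$$

The mean duration of this phase is at most $CF^{1-7\gamma/4}$. So it exceeds $F^{1-\gamma}$ with probability at most $CF^{-3\gamma/4}$. Let $\sigma$ be the end of this phase, or the first time at which one of the exceptional events occurs. Since $2H\ge F/5$, all three assertions follow. ∎

### 5.2 Proof of Proposition 4.3

Relabel the sites so that $y-1$ becomes $0$. Put $c_0=\varepsilon/(4+4\|\psi\|_\infty)$ and $x_0=0$, and define

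$$
w_j=\lfloor c_0F_j\rfloor,\qquad x_{j+1}=x_j+w_j,\qquad F_{j+1}=F_0+(G-\varepsilon)x_{j+1}.
$$

Stop at the first $x_j\ge(1-2\varepsilon)R$. The $F_j$ grow geometrically, $w_j\le\varepsilon R/4$, and $x_{j+1}\le Cw_j$ with $C$ depending on $\varepsilon$.

Let $W_j=(x_j,x_{j+1}]$. If $\varepsilon'$ is small enough, tameness of $\xi$ has the following consequences at all times up to $s'$.

- By (T1) and (T2), $\sum_{i\in W_j}\psi(\xi_i)\ge(G-\varepsilon/2)w_j$.
- By (T3), $\xi_i\le F_j^\alpha$ for $1\le i\le x_{j+1}+1$.
- By (T1) and (T2), each $W_j$ contains two gates that stay closed in $\xi$. There is also such a gate $z\in((1-\varepsilon)R,R]$.

We construct stopping times $s=\sigma_0<\sigma_1<\cdots$ such that $\eta_{x_j}(\sigma_j)\ge F_j$, and $\eta=\xi$ on $(x_j,z]$ up to time $\sigma_j$. This holds for $j=0$.

Given $\sigma_j$, apply Lemma 5.1 at $x_j$ with $F=F_j$ and $w=w_j$, on the $\mathcal F_{\sigma_j}$-event that its hypotheses hold. They do hold if $\xi$ is tame and the earlier stages have succeeded. Outside an event of probability $F_j^{-c}$, we obtain $\sigma_{j+1}\le\sigma_j+C_1F_j^{1-\gamma}$ with

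$$
\eta_{x_{j+1}}(\sigma_{j+1})\ge F_j+(G-\varepsilon/2)w_j-2F_j^{3/4}\ge F_{j+1}.
$$

No particle of $\eta$ leaves $x_{j+1}$ during this stage. The probability that a particle of $\xi$ does so, while both ends of that bond hold at most $F_j^\alpha$ particles, is at most $CF_j^{1-\gamma+2\gamma\alpha}$. Outside that event, (D) gives the required agreement on $(x_{j+1},z]$.

The exceptional probabilities sum to $O(F_0^{-c})=o(1)$, and the durations sum to at most $C_\varepsilon F_0^{1-\gamma}$. The final value of $F_j$ gives assertion 1.

In stage $j$, every site of $W_j$ receives $F_j/5$ particles before it emits one. Applied to the left neighbour of a closed gate in the last window, this gives assertion 2. Applied to all windows with $x_j\ge\varepsilon R$, it gives assertion 3. ∎

## 6 A priori estimates

A site is *sealed* at time $t$ if no particle has entered it during $[0,t]$. In particular, closed gates are sealed. While a site is sealed, the mass of any interval that begins there cannot increase.

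Let $B$ be a block of $k$ consecutive sites, and let $B^-$ be the preceding $k$ sites. Say that $B$ is *shielded* while $B^-$ contains a sealed site. Put $\beta=\mu(0)/4$, and fix a large constant $C_0$. In a given version, $B$ is *good up to time $t$* if:

- the initial mass of $B^-\cup B$ is at most $C_0k$;
- $B$ contains at least $2\beta k$ gates;
- fewer than $\beta k$ of these gates open by time $t$ while $B$ is shielded.

Otherwise $B$ is *bad*. A good block that is shielded contains a closed gate. If it is good and shielded in two versions, it contains a gate that is closed in both.

**Lemma 6.1.** *There are $c_1,c_2>0$ with the following property. Let $k^{\gamma-1}t\le c_2$, and consider $r$ blocks of length $k$ whose sets $B^-\cup B$ are disjoint. In any version, they are all bad up to time $t$ with probability at most $(3e^{-c_1k})^r$.*

*Proof.* By Assumption 1, each of the first two conditions fails with probability at most $e^{-c_1k}$, independently for different blocks.

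Suppose that the first condition holds. Since $a$ is superadditive, the gates of $B$ open at total rate at most $\theta a(C_0k)$ while $B$ is shielded. No two jumps are simultaneous. So, given the initial data, the numbers of such openings in these blocks are bounded by independent Poisson variables with mean $\theta a(C_0k)t\le Cc_2k$. For small $c_2$, each reaches $\beta k$ with probability at most $e^{-\beta k}$. ∎

*Proof of Lemma 4.1.* Take $k=\lceil13\log L/c_1\rceil$ and $t_0\le c_2k^{1-\gamma}$. With probability at least $1-L^{-11}$, all $L$ blocks of length $k$ are good up to time $t_0$.

The first block to lose all its closed gates would still be shielded at that moment, and hence bad. So every block keeps a closed gate up to time $t_0$. All occupations are therefore at most $C_0k$. ∎

*Proof of Lemma 4.2.* Let $k_1=\lfloor(c_2/t_1)^{1/(\gamma-1)}\rfloor$, which is of order $\log L$. Goodness now refers to time $t_1$.

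(1) Divide the interval into consecutive blocks of length $k_1$. If $2r$ of them are bad, then $r$ of these are pairwise non-adjacent. This has probability at most $\ell^r(3e^{-c_1k_1})^r\le L^{-12}$, for a large constant $r$. So, outside an event of probability $2L^{-12}$, there are consecutive blocks $B_1,\dots,B_{n+1}$ that are good in both versions, where $n=\lceil M^\gamma\rceil$.

Suppose that, in one version, all gates of $B_n$ open by time $t_1$. When the last of them opens, $B_n$ cannot be shielded. So all gates of $B_{n-1}$ opened strictly earlier. Continuing in this way, we find gates in $B_1,\dots,B_n$ that open in this order.

In a capped version, each gate opens at rate at most $\theta a(M)$. Summing over the position of $B_1$ and the choice of gates, such a sequence exists with probability at most

$$
\ell\,k_1^n\,\frac{(\theta a(M)t_1)^n}{n!}\le\ell\,(Ck_1t_1)^n\le L^{-12},
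$$

since $k_1t_1\to0$. Outside these events, $B_{n+1}$ is good and shielded at time $t_1$ in both versions. It then contains a common closed gate.

(2) Let $x-d$ be the nearest site at or to the left of $x$ that is sealed at time $t_1$. By (1), $d<\ell$ outside an event of probability $L^{-10}$.

If $d=j\ge1$, the block of length $\min\{j,k_1\}$ that begins at $x-j+1$ is shielded and has no closed gate. It is therefore bad. Hence

$$
\mathbf P(d\ge k)\le Ce^{-c_1k}+3\ell e^{-c_1k_1}+L^{-10}.
$$

Up to time $t_1$, the occupation of $x$ is at most the initial mass of $[x-d,x]$. Both assertions now follow from the exponential tail of $\mu$.

(3) Put $k=(\log\log L)^2$. While the sites $x-1,x,x+1$ each hold at most $k$ particles, $x$ changes at rate at most $2b(k)^2$. By (2), the probability in question is at most

$$3(Ce^{-ck}+L^{-c})+2b(k)^2t_1=(\log L)^{1-\gamma+o(1)}.$$

(4) Property (T1) follows from the strong law of large numbers. For (T2), apply (3) and Markov's inequality at the $O(\log L)$ dyadic values of $r$. The total error is $(\log L)^{2-\gamma+o(1)}=o(1)$.

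For (T3), the first bound in (2) gives an error of at most $2r(Ce^{-cr^{\alpha/2}}+L^{-c})$ at each dyadic $r$. The sum of these errors over $\frac12\sqrt{\log L}\le r\le L^{c/2}$ is $o(1)$. For larger $r$ we have $C\ell\le r^{\alpha/2}$, so the second bound in (2) applies. ∎

## 7 The law of the locking time

### 7.1 Construction of a seed

A single Poisson pile of size $k$ has probability about $e^{-k\log k}$. Using such a pile as the seed would lose a power of $\log\log L$ in (2.1). We assemble the pile dynamically instead.

**Lemma 7.1.** *Consider the process on the segment $[1,k+1]$. With probability at least $e^{-Ck}$, there is a time $s\le Ck^{1-\gamma}$ at which $\eta_k(s)\ge k$ and $k+1$ is a closed gate.*

*Proof.* Prescribe the initial values $n_j=\lceil\sqrt{k/j}\,\rceil$ for $1\le j\le k$, and $n_{k+1}=0$. Since $\sum_jn_j^{3/2}\le Ck$, this has probability at least $e^{-Ck}$.

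Put $m_j=n_1+\dots+n_j$, so that $m_j\ge jn_j$. Prescribe the following sequence of jumps. For $j=1,\dots,k-1$ in turn, all $m_j$ particles on $j$ move to $j+1$, and no other jump occurs.

During the $j$-th transfer, let $j$ hold $r\ge1$ particles, so that $j+1$ holds $u=m_{j+1}-r$. The prescribed jump has rate $\lambda=a(r)b(u)$. The jump from $j+1$ has rate $\lambda'=a(u)b(n_{j+2})$. All other jumps have total rate at most $C\sum_in_i^{2\gamma}\le Ck^\gamma$.

The number $b(n_{j+2})$ is comparable to $n_j^\gamma$. Hence the $j$-th transfer satisfies

$$
\prod_r\frac{\lambda}{\lambda+\lambda'}\ge\prod_{r\ge1}\big(1+Cn_j^\gamma r^{-\gamma}\big)^{-1}\ge e^{-Cn_j}.
$$

Also $\lambda+\lambda'\ge c\,u^\gamma(r+n_j)^\gamma$. Here $u\ge cn_j$, and one of $u$ and $r$ is at least $m_j/2$. Therefore

$$
\sum_r\frac1{\lambda+\lambda'}\le Cm_j^{-\gamma}n_j^{1-\gamma}\le Ck^{1/2-\gamma}j^{-1/2}.
$$

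Summed over $j$, this is at most $\bar t:=Ck^{1-\gamma}$. So the jump chain follows the prescribed sequence with probability at least

$$\exp\Big(-C\sum_jn_j-Ck^\gamma\bar t\Big)\ge e^{-Ck}.$$

Given that it does, the total duration has mean at most $\bar t$. It is then at most $2\bar t$ with probability at least $1/2$. ∎

*Proof of Lemma 4.4(1).* Take $k=\lfloor c\log L\rfloor$, with $c$ so small that the probability in Lemma 7.1 is at least $L^{-1/2}$.

Consider the uncapped process on $[1,\ell]$, and put $y=k+1$ and $R=\ell-k-1$. The capped process on $(y,y+R]$ is independent of the event in Lemma 7.1. By Lemma 4.2(4), it is tame up to time $t_1$ with probability $1-o(1)$. When it is tame, its occupations are at most $\ell^{\alpha/2}<M$, so capping has no effect on it.

Apply Proposition 4.3 at the first time $s$ as in Lemma 7.1, with $F_0=k$ and $\varepsilon=\min\{G,1\}/10$. We have $s'\le Ck^{1-\gamma}$ with $C$ independent of $C_*$, so we can choose $C_*$ such that $s'\le t_1/2$. Also $c_\varepsilon R\ge M$, and the capped and uncapped processes agree until the first lock. Hence, with probability at least $L^{-1/2}/2$, the capped process on $[1,\ell]$ has a lock by time $t_1/2$.

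By Lemma 4.2(3), in the capped process on $[-\ell,0]$, the site $0$ is a closed gate at time $t_1$ with probability at least $\mu(0)/2$. This event is independent of the previous one. When both occur, the capped process on $[-\ell,\ell]$ locks some $y'\in[1,\ell]$ by time $t_1/2$.

By Lemma 4.2(1) and (D), that locking time equals $\tau_{y'}$, outside an event of probability $\ell L^{-10}$. Thus

$$\ell\,p(t_1/2)\ge\tfrac14\mu(0)L^{-1/2}-\ell L^{-10},$$

and $Lp(t_1/2)\to\infty$. ∎

### 7.2 A change of speed

We use the standard device of changing the rates slightly and bounding the likelihood ratio. The change is confined to the initial period, during which Lemma 4.1 controls the number of jumps.

*Proof of Lemma 4.4(2).* If $t\le t_0-\delta$, then $p(t+\delta)\le L^{-11}$. So let $t>t_0-\delta$, and put $h=\delta/(t_0-\delta)$.

Let $\mathbf P$ be the law of the capped process on $[y-\ell,y]$. Let $\mathbf P'$ be its law when all rates are multiplied by $1+h$ during $[0,t_0-\delta]$. Together with the states of its gates, the process is a time-homogeneous Markov chain. Hence

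$$\mathbf P'(\tau_y\le t)=p(t+\delta).$$

Let $N$ be the number of jumps during $[0,t_0-\delta]$. Let $I$ be the integral of the original total jump rate over that period. Then

$$
\log\frac{d\mathbf P'}{d\mathbf P}=N\log(1+h)-hI\le h\big(N-(1+h)I\big)+h^2I.\tag{7.1}
$$

By Lemma 4.1 and the time change, outside an event of $\mathbf P'$-probability $L^{-11}$ we have

$$(1+h)I\le I_0:=\ell(\log L)^{2\gamma}.$$

Under $\mathbf P'$, the variable $N-(1+h)I$ is the final value of a compensated counting process. Bernstein's inequality for such martingales gives

$$
\mathbf P'\big(N-(1+h)I>\sqrt{I_0}\log L,\ (1+h)I\le I_0\big)\le e^{-(\log L)^2/4}.
$$

By the choice of $M$,

$$
h\sqrt{I_0}\,\log L\le CM^{1-\gamma/2}(\log L)^{2\gamma+2}\le C/\log L .
$$

So (7.1) is at most $C/\log L$ outside an event of $\mathbf P'$-probability $L^{-10}$. This gives $p(t+\delta)\le(1+C/\log L)\,p(t)+L^{-10}$. ∎

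## References

[AGL17] I. Armendáriz, S. Grosskinsky, M. Loulakis. Metastability in a condensing zero-range process in the thermodynamic limit. *Probab. Theory Related Fields* 169 (2017).

[AL09] I. Armendáriz, M. Loulakis. Thermodynamic limit for the invariant measures in supercritical zero range processes. *Probab. Theory Related Fields* 145 (2009).

[BCL26] J. Beltrán, K. Choi, C. Landim. Dimension-decaying diffusion processes as the scaling limit of condensing zero-range processes. arXiv:2601.02935.

[CCG15] Y.-X. Chau, C. Connaughton, S. Grosskinsky. Explosive condensation in symmetric mass transport models. *J. Stat. Mech.* (2015), P11031.

[CdC92] J. Carr, F. P. da Costa. Instantaneous gelation in coagulation dynamics. *Z. Angew. Math. Phys.* 43 (1992).

[EW14] M. R. Evans, B. Waclaw. Condensation in stochastic mass transport models: beyond the zero-range process. *J. Phys. A* 47 (2014), 095001.

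[Ga25] S. Gabriel. Modulated Poisson–Dirichlet diffusions arising from inclusion processes with a slow phase. arXiv preprint, July 2025.

[Je99] I. Jeon. Spouge's conjecture on complete and instantaneous gelation. *J. Stat. Phys.* 96 (1999).

[KL26] S. Kim, C. Landim. Convergence of the condensing symmetric inclusion process on the torus in the thermodynamical limit to coalescing Brownian motions. arXiv:2605.00542.

[Re13] F. Rezakhanlou. Gelation for Marcus–Lushnikov process. *Ann. Probab.* 41 (2013).

[vD87] P. G. J. van Dongen. On the possible occurrence of instantaneous gelation in Smoluchowski's coagulation equation. *J. Phys. A* 20 (1987).

[WE12] B. Waclaw, M. R. Evans. Explosive condensation in a mass transport model. *Phys. Rev. Lett.* 108 (2012), 070601.
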